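\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\begin{document}

\title{The Hardy--Stein--Spencer formula for higher derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inequality
$$
\|f\|_{H^p}^p\le C(p)\int_\D|f(z)|^{p-2}|f''(z)|^2(1-|z|^2)^3\,dm(z)+|f(0)|^p+|f'(0)|^p
$$
holds for all analytic functions in the unit disc $\D$ if and only if $0<p\le2$, and that the best constant is comparable to $p$ as $p\to0^+$. This answers a question of Gr\"ohn, Huusko and R\"atty\"a. The corresponding integral for $f^{(k)}$ gives a two-sided estimate of the $H^p$-norm exactly when $p>2-\frac2k$. The method also shows that all solutions of $f''+Af=0$ belong to the Nevanlinna class if $|A(z)|^2(1-|z|^2)^3$ is integrable, which settles a problem of Gr\"ohn, Nicolau and R\"atty\"a. For equations of any order whose coefficients satisfy a Carleson condition, we find the sharp order of the Hardy exponent of the solutions.
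\end{abstract}

\maketitle

\section{Introduction and main results}

Identities of Littlewood--Paley type turn information on a derivative of an analytic function into information on its Hardy norm. Since the work of Pommerenke~\cite{Po} they have been a basic tool for linear differential equations in the unit disc $\D$. For the Hardy space $H^p$, $0<p<\infty$, the fundamental identity is the Hardy--Stein--Spencer formula
\begin{equation}\label{HSS}
\|f\|_{H^p}^p=|f(0)|^p+\frac{p^2}2\int_\D|f(z)|^{p-2}|f'(z)|^2\log\frac1{|z|}\,dm(z),\quad f\in\HH(\D).
\end{equation}
Here $\HH(\D)$ is the space of analytic functions in $\D$, and $m$ is the area measure with $m(\D)=1$. We tacitly assume $f\not\equiv0$ throughout. An equation of second order controls $f''$ rather than $f'$, and Gr\"ohn, Huusko and R\"atty\"a \cite[Question~1]{GHR} asked whether
\begin{equation}\label{Q}
\|f\|_{H^p}^p\le C(p)\int_\D|f(z)|^{p-2}|f''(z)|^2(1-|z|^2)^3\,dm(z)+|f(0)|^p+|f'(0)|^p
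\end{equation}
holds for all $f\in\HH(\D)$ with a constant such that $C(p)\to0$ as $p\to0^+$. The decay of $C(p)$ is the point of the question. If $f''+Af=0$, then the integral is that of $|f|^p$ against a fixed measure, and a small constant allows it to be absorbed.

The paper has three aims, and the first is to answer this question.

\begin{theorem}\label{T1}
Let $0<p<\infty$.
\begin{itemize}
\item[\rm(i)] There is a constant $C(p)$ such that \eqref{Q} holds for all $f\in\HH(\D)$ if and only if $p\le2$.
\item[\rm(ii)] The least such constant satisfies $C(p)\asymp p$ as $p\to0^+$.
\end{itemize}
\end{theorem}

The second aim is to find out what remains of \eqref{HSS} for derivatives of any order. Write $\de(z)=1-|z|$ and
$$
\I_{p,k}(f)=\int_\D|f|^{p-2}|f^{(k)}|^2\de^{2k-1}\,dm.
$$

\begin{theorem}\label{T2}
Let $k\ge2$ be an integer.
\begin{itemize}
\item[\rm(i)] There is $C=C(k)$ such that
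$$
\|f\|_{H^p}^p\le Cp\,\I_{p,k}(f)+(1+Cp)\bigg(\sum_{j=0}^{k-1}|f^{(j)}(0)|\bigg)^p,\quad f\in\HH(\D),\quad 0<p\le2.
$$
\item[\rm(ii)] If $2<p<\infty$, then $\|f\|_{H^p}^p\lesssim\I_{p,k}(f)+\sum_{j=0}^{k-1}|f^{(j)}(0)|^p$ for all $f\in\HH(\D)$.
\item[\rm(iii)] The estimate $\I_{p,k}(f)\lesssim\|f\|^p_{H^p}$ holds for all $f\in\HH(\D)$ if and only if $p>2-\frac2k$.
\end{itemize}
In particular, $\|f\|_{H^p}^p\asymp\I_{p,k}(f)+\sum_{j=0}^{k-1}|f^{(j)}(0)|^p$ precisely when $p>2-\frac2k$.
\end{theorem}

The closest earlier result is \cite[Theorem~4]{GHR}. It gives the inequality in (i) with unspecified constants depending on $p$, and the estimate in (iii) when $p\ge2$ or $f$ is uniformly locally univalent. For general $f$ these combine into a two-sided estimate only at $p=2$.

The third aim concerns the equation
\begin{equation}\label{DE}
f^{(k)}+A_{k-1}f^{(k-1)}+\dots+A_0f=0,\quad A_0,\dots,A_{k-1}\in\HH(\D).
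\end{equation}
Put $b_j=|A_j|\de^{k-j}$ and
$$
d\mu=\sum_{j=0}^{k-1}b_j^2\,\frac{dm}\de,\qquad
d\nu=\sum_{j=0}^{k-1}\min\Big\{b_j^2,\,b_j^{\frac1{k-j}}\Big\}\frac{dm}\de.
$$
For an arc $I$ of the unit circle $\T$, with normalized length $|I|$, let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. The Carleson norm of a positive measure $\omega$ on $\D$ is $\|\omega\|_\CC=\sup_I\omega(S(I))/|I|$. For a sequence $Z\subset\D$, the measure $\mu_Z$ places the mass $\de(z)$ at each $z\in Z$, counting multiplicities.

\begin{theorem}\label{T3}
Let $k\ge2$. There is $C=C(k)$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $\nu(\D)<\infty$, then each solution $f$ of \eqref{DE} belongs to the Smirnov class, and
$$
\sup_{0<r<1}\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta\le\log^+\sum_{j=0}^{k-1}|f^{(j)}(0)|+C(1+\nu(\D)).
$$
\item[\rm(ii)] If $\|\mu\|_\CC\le K$, where $K\ge1$, then each solution has the form $f=Be^g$, where $B$ is a Blaschke product with zero sequence $Z$ and $\|\mu_Z\|_\CC+\|g\|_{\BMOA}\le CK$. Moreover, $f\in H^p$ for $p\le1/(CK)$.
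\item[\rm(iii)] For each sufficiently large $K$ there is an equation $f^{(k)}+A_0f=0$ with $\|\mu\|_\CC\le K$ which has a solution outside $H^{C/K}$.
\end{itemize}
\end{theorem}

Here $\|\cdot\|_\BMOA$ is the usual seminorm. The solutions of $f''+Af=0$ were known to lie in the Nevanlinna class if $\int_\D|A|^{1/2}\,dm<\infty$ \cite[Theorem~5]{Po} or $\int_\D|A|\de\,dm<\infty$ \cite[Theorem~4.5]{He}; see \cite{HKR} for higher order. Gr\"ohn, Nicolau and R\"atty\"a \cite[Section~2.1]{GNR} raised the problem of showing that $\int_\D|A|^2\de^3\,dm<\infty$ is sufficient, even if $|A|\de^2$ is also assumed to be bounded. They treated zero-free solutions by means of an estimate of Bishop and Jones~\cite{BJ}. Part (i) solves the problem without the extra assumption, and it contains all three conditions.

For $f''+Af=0$ the qualitative content of (ii) is known. Small Carleson norms were treated in \cite{Po,Ra}, and the uniform separation of the zeros is due to Gr\"ohn and Nicolau~\cite{GN}. The factorization and the membership in some Hardy space are due to Gr\"ohn~\cite{Gr}. What is new in (ii) and (iii) is the general equation \eqref{DE} and the sharp order $1/K$ of the exponent.

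The proofs start from the device by which Pel\'aez, R\"atty\"a and Sierra \cite[Section~3]{PRS} pass between area operators and Carleson measures without factorization. A power of $|f|$ is taken out of an integral over a cone and replaced by the maximal function. H\"older's inequality and Fubini's theorem turn the rest into an integral over the disc, and a term which reappears on the larger side is absorbed after a truncation. To apply this here, fix $\beta>1$, let $\Gamma(\zeta)=\{z\in\D:|z-\zeta|<\beta\de(z)\}$ for $\zeta\in\T$, and put
$$
N(f)(\zeta)=\sup_{\Gamma(\zeta)}|f|,\qquad G_n(f)(\zeta)=\bigg(\int_{\Gamma(\zeta)}|f^{(n)}|^2\de^{2n-2}\,dm\bigg)^{\frac12}.
$$
The next result is classical; see \cite{AB,Ga}.

\begin{lettertheorem}\label{TA}
Let $0<p<\infty$, $n\ge1$ and $\beta>1$. Then
$$
\|N(f)\|_{L^p(\T)}\asymp\|f\|_{H^p}\asymp\|G_n(f)\|_{L^p(\T)}+\sum_{j=0}^{n-1}|f^{(j)}(0)|,\quad f\in\HH(\D).
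$$
\end{lettertheorem}

Since $|\{\zeta:z\in\Gamma(\zeta)\}|\asymp\de(z)$, the device gives
\begin{equation}\label{split1}
\|G_n(f)\|_{L^p(\T)}^p\lesssim\|N(f)\|_{L^p(\T)}^{p(1-\frac p2)}\I_{p,n}(f)^{\frac p2}\lesssim\|f\|_{H^p}^{p(1-\frac p2)}\I_{p,n}(f)^{\frac p2},\quad p\le2,
\end{equation}
and
\begin{equation}\label{split2}
\I_{p,n}(f)\lesssim\int_\T N(f)^{p-2}G_n(f)^2\,|d\zeta|\lesssim\|f\|_{H^p}^p,\quad p\ge2.
\end{equation}
The same two operators are used in \cite{GHR}. In this global form the device does not yield a small constant. We therefore apply it on a continuum of concentric discs, with a local area integral and a Taylor polynomial in place of $N(f)$. Integration over the radius then produces the factor $p$; see Lemma~\ref{Lp}. The local estimates are summed by a decay lemma in the spirit of Campanato's iteration from elliptic regularity theory.

\section{Local estimates}\label{S2}

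This section compares $f$ with its Taylor polynomials on regions of bounded hyperbolic size. Fix $k\ge2$ and $q\ge2$, and let $0\le p\le q$. We take $q=2$ everywhere except in the proof of Theorem~\ref{T2}(ii). \emph{The constants in this section depend only on $k$ and $q$, and not on $p$.}

Euclidean discs are written $D(a,r)$, and $D_a=D(a,\de(a)/4)$, $2D_a=D(a,\de(a)/2)$. Further, $\vp_a(z)=(a-z)/(1-\overline az)$ and $\Delta(a,r)=\{z:|\vp_a(z)|<r\}$. The Taylor polynomial of $f$ at $a$ of degree at most $k-1$ is $P_a$.

\begin{lemma}\label{Ltaylor}
Let $U\subset\D$ be open and convex, with $D(a,\rho/4)\subset U\subset D(a,\rho)$. Then
$$
\sup_U|f-P_a|\le4\rho^{k-1}\|f^{(k)}\|_{L^2(U)}.
$$
\end{lemma}

\begin{proof}
Let $z\in U$, $0\le s<1$ and $w=a+s(z-a)$. By convexity $D(w,(1-s)\rho/4)\subset U$, so $|f^{(k)}(w)|\le\frac4{(1-s)\rho}\|f^{(k)}\|_{L^2(U)}$. Insert this into
$$
f(z)-P_a(z)=\frac{(z-a)^k}{(k-1)!}\int_0^1(1-s)^{k-1}f^{(k)}(w)\,ds
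$$
and use $k\ge2$.
\end{proof}

\begin{lemma}\label{Lriesz}
Let $u$ be continuous and subharmonic in $\D$, with locally integrable distributional Laplacian $\nabla^2u$. Then, with absolute constants,
\begin{align}
\int_{D_a}\nabla^2u\,dm&\lesssim\sup_{2D_a}u-\sup_{D_a}u,\quad a\in\D,\label{mass}\\
\sup_{0<r<1}\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta&\le\sup_{D_0}u+C\int_\D\de\,\nabla^2u\,dm.\label{green}
\end{align}
\end{lemma}

\begin{proof}
The non-negative superharmonic function $\sup_{2D_a}u-u$ dominates the Green potential of its Riesz measure in $2D_a$. The Green function of $2D_a$ is at least $\log\frac54$ on $D_a\times D_a$, and \eqref{mass} follows. For \eqref{green}, subtract Green's formula on $D(0,\frac14)$ from that on $D(0,r)$, $r>\frac14$.
\end{proof}

Let $\eta\in(0,\frac14)$ be the constant which will be fixed in Lemma~\ref{Ldecay}, and define the convex regions
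$$
\Omega_a=D(a,2\de(a))\cap D(0,1-\eta\de(a)/4)\supset D(a,3\de(a)/4).
$$
We measure $f$ near $a$ by
$$
J(a)=\sum_{j=0}^{k-1}\de(a)^j|f^{(j)}(a)|,\quad V(a)=J(a)-|f(a)|,\quad W(a)=\de(a)^{k-1}\|f^{(k)}\|_{L^2(\Omega_a)},
$$
and by
$$
e_p=J^{p-2}V^2,\qquad h_p=(J+W)^{p-2}W^2,\qquad\tau_p=(J+W)^{p-2}(V+W)^2.
$$
Note that $J+W>0$. We put $e_p=0$ on the discrete set where $J=0$. By considering the cases $V\le W$ and $V>W$, we see that
\begin{equation}\label{tau}
\tau_p\lesssim e_p+h_p.
\end{equation}
Lemma~\ref{Ltaylor} gives, with constants independent of $\eta$,
\begin{equation}\label{osc}
\sup_{\Omega_a}|f-P_a|\lesssim W(a),\qquad\sup_{\Omega_a}|f-f(a)|\lesssim V(a)+W(a).
\end{equation}
Call $a$ \emph{flat} if $V(a)+W(a)\le c_0J(a)$. If $c_0=c_0(k)>0$ is small enough, then
\begin{equation}\label{flat}
\begin{cases}
|f|\asymp J(a)\asymp J(a)+W(a)\ \text{ on }\Omega_a,&\text{if $a$ is flat},\\
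\tau_p(a)\asymp(J(a)+W(a))^p,&\text{otherwise}.
\end{cases}
\end{equation}

The quantity $e_p$ need not decrease along radii, because $f$ may have zeros. It does decrease on average.

\begin{lemma}\label{Ldecay}
There are $\eta\in(0,\frac14)$ and $C>0$ such that, for all $a=(1-t)e^{i\theta}$ with $0<t<1$,
$$
\frac1t\int_{-t/2}^{t/2}e_p\big((1-\eta t)e^{i(\theta+s)}\big)\,ds\le\frac12e_p(a)+Ch_p(a).
$$
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $\eta$. Write $J,V,W$ for the values at $a$, and let $z=z(s)=(1-\eta t)e^{i(\theta+s)}$, $|s|\le t/2$. Then $|z-a|\le3t/2$ and $D(z,\de(z)/2)\subset\Omega_a$. Let $\widetilde J(z)$ and $\widetilde V(z)$ be the quantities $J(z)$ and $V(z)$ formed with $P_a$ instead of $f$. By \eqref{osc} and Cauchy's estimates,
\begin{equation}\label{err}
|J(z)-\widetilde J(z)|+|V(z)-\widetilde V(z)|\lesssim W.
\end{equation}
Expanding $P_a$ about $a$ gives $\widetilde V(z)\lesssim\eta V$ and $\widetilde J(z)\lesssim J$. Expanding it about $z$ gives $\widetilde J(z)\gtrsim\eta^{k-1}J$. In particular, $V(z)\lesssim\eta V+W$ and $J(z)\lesssim J+W$.

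If $a$ is flat, then $J(z)\asymp J$ by \eqref{flat}, and hence $e_p(z)\lesssim\eta^2e_p(a)+h_p(a)$.

If $W\ge\eta^{k+1}J$, then $e_p(z)\lesssim(J+W)^p\lesssim\eta^{-2k-2}h_p(a)$.

Finally, suppose that $a$ is not flat and $W<\eta^{k+1}J$. For small $\eta$ we have $V\ge c_0J/2$, and so $J(z)^p\lesssim J^p\lesssim e_p(a)$. Also, for small $\eta$, the left side of \eqref{err} is at most $\eta\widetilde J(z)$. Let $d(z)$ be the distance from $z$ to the zeros of the non-constant polynomial $P_a$. Since $|P_a^{(j)}(z)|\le(k/d(z))^j|P_a(z)|$,
$$
\frac{V(z)}{J(z)}\le2\frac{\widetilde V(z)}{\widetilde J(z)}+2\eta\lesssim\min\Big\{1,\frac{\eta t}{d(z)}\Big\}+\eta.
$$
There are fewer than $k$ zeros, so $\{s:d(z(s))\le\rho\}$ has measure $\lesssim\rho$ for each $\rho>0$. Hence the mean of $(V(z)/J(z))^2$ over $|s|\le t/2$ is $\lesssim\eta$, and the mean of $e_p(z)$ is $\lesssim\eta e_p(a)$.

A sufficiently small $\eta$ gives the assertion in all three cases.
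\end{proof}

From now on $\eta$ is fixed. We also fix $r_0<1$ such that $\Delta(a,r_0)$ contains $D(z,\de(z)/2)$ for all $a\in\D$ and $z\in\Omega_a$. By Cauchy's estimates,
\begin{equation}\label{sup}
J(a)+W(a)\lesssim\sup_{\Delta(a,r_0)}|f|.
\end{equation}
Let $U_a$ be one of the sets $\Omega_a$, $D(a,r\de(a))$ or $\Delta(a,r)$, with $0<r<1$ fixed. For each positive measure $\omega$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_\D\omega(U_a)\frac{dm(a)}{\de(a)}\asymp\int_\D\de\,d\omega,\qquad
\Big\|\omega(U_a)\frac{dm(a)}{\de(a)}\Big\|_\CC\asymp\|\de\,d\omega\|_\CC,
\end{equation}
where the constants may also depend on $r$.

\begin{lemma}\label{Lsum}
For all $f\in\HH(\D)$,
$$
\int_\D\tau_p\frac{dm}\de\lesssim\tau_p(0)+\int_\D h_p\frac{dm}\de
\qquad\text{and}\qquad
\Big\|\tau_0\frac{dm}\de\Big\|_\CC\lesssim1+\Big\|h_0\frac{dm}\de\Big\|_\CC.
$$
\end{lemma}

\begin{proof}
By \eqref{tau} we may replace $\tau_p$ by $e_p$ on the left sides. Let $E(t)$ and $F(t)$ be the integrals of $e_p((1-t)e^{i\theta})$ and $h_p((1-t)e^{i\theta})$ over $0\le\theta\le2\pi$, and let $\ell=\frac12$. Lemma~\ref{Ldecay} gives
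\begin{equation}\label{EF}
E(\eta t)\le\tfrac12E(t)+CF(t),\quad0<t\le\ell.
\end{equation}
Integrate this against $dt/t$ over $(s,\ell)$, absorb the resulting finite integral of $E$, and let $s\to0^+$. We obtain
\begin{equation}\label{iter}
\int_0^\ell E(t)\frac{dt}t\le2\int_{\eta\ell}^\ell E(t)\frac{dt}t+2C\int_0^\ell F(t)\frac{dt}t.
\end{equation}
If $\de(z)\ge\eta/2$, then $D(z,\eta/4)\subset\Omega_0$, and \eqref{osc} gives $V(z)\lesssim V(0)+W(0)$ and $J(z)\lesssim J(0)+W(0)$. In both cases of \eqref{flat} it follows that $e_p(z)\lesssim\tau_p(0)$. This proves the first inequality.

For the second, let $p=0$, fix $\theta_0$ and $0<\ell\le\frac12$, and define $E(t)$ and $F(t)$ by integrating only over $|\theta-\theta_0|\le\ell+t$. Since $\eta t+t/2\le t$, the inequality \eqref{EF} remains valid, and so does \eqref{iter}. As $e_0\le1$, the right side of \eqref{iter} is $\lesssim\ell\,(1+\|h_0\,dm/\de\|_\CC)$. Every Carleson square is covered by boundedly many of these boxes of comparable size, together with $D(0,\frac12)$ if the square is large.
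\end{proof}

\section{Hardy norms in the case $0<p\le2$}\label{S3}

We now prove Theorem~\ref{T2}(i), and all of Theorem~\ref{T1} except the lower bound for $C(p)$. Unless otherwise stated, the constants are independent of $p\in(0,2]$. Put $M_1(a)=\sup_{D_a}|f|$, $M_2(a)=\sup_{2D_a}|f|$ and
$$
i_p(a)=\de(a)^{2k-2}\int_{\Omega_a}|f|^{p-2}|f^{(k)}|^2\,dm.
$$
By \eqref{osc}, $|f|\lesssim J(a)+W(a)$ on $\Omega_a$. As $p\le2$, this and \eqref{fub} yield
\begin{equation}\label{hi}
h_p\lesssim i_p,\qquad i_p(0)+\int_\D i_p\frac{dm}\de\lesssim\I_{p,k}(f).
\end{equation}

\begin{lemma}\label{Lp}
Let $0<p\le2$ and $a\in\D$. Then
\begin{gather}
(1-Cp)J(a)^p\le M_1(a)^p\le M_2(a)^p\le(1+Cp)J(a)^p+Cp\,i_p(a),\label{M}\\
p\int_{D_a}|f|^{p-2}|f'|^2\,dm\lesssim\tau_p(a)+i_p(a).\label{loc}
\end{gather}
\end{lemma}

\begin{proof}
Write $J=J(a)$. The lower bound in \eqref{M} follows from Cauchy's estimate $J\lesssim M_1(a)$. For $0<r\le\frac12$, let
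$$
L(r)=\de(a)^{2k-2}\int_{D(a,r\de(a))}|f^{(k)}|^2\,dm.
$$
By Lemma~\ref{Ltaylor} there is $C\ge1$ such that $|f(z)|^2\le C(J^2+L(r))$ for $|z-a|\le r\de(a)$. Integration in polar coordinates about $a$ gives
$$
i_p(a)\ge\frac1C\int_0^{1/2}(J^2+L(r))^{\frac p2-1}L'(r)\,dr=\frac2{Cp}\Big(\big(J^2+L(\tfrac12)\big)^{\frac p2}-J^p\Big).
$$
Thus $M_2(a)^p\le C^{p/2}(J^p+Cp\,i_p(a))$, which proves \eqref{M}.

By \eqref{osc}, $\de(a)|f'|\lesssim V(a)+W(a)$ on $D_a$. If $a$ is flat, the integral in \eqref{loc} is therefore $\lesssim\tau_p(a)$. Otherwise $J^p\lesssim\tau_p(a)$, and we apply \eqref{mass} to $|f|^p$. By \eqref{M},
$$
p^2\int_{D_a}|f|^{p-2}|f'|^2\,dm\lesssim M_2(a)^p-M_1(a)^p\lesssim p\,(J^p+i_p(a)),
$$
and \eqref{loc} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
By \eqref{fub}, \eqref{loc}, Lemma~\ref{Lsum}, \eqref{tau} and \eqref{hi},
$$
p\,\I_{p,1}(f)\lesssim\int_\D(\tau_p+i_p)\frac{dm}\de\lesssim J(0)^p+\I_{p,k}(f).
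$$
On the other hand, \eqref{green} gives
\begin{equation}\label{green2}
\|f\|^p_{H^p}\le M_1(0)^p+Cp^2\I_{p,1}(f).
\end{equation}
It remains to use \eqref{M} and \eqref{hi} at the origin.
\end{proof}

To reach \eqref{Q} we have to remove the factor $1+Cp$. This requires a closer look at functions near $1$ and $z$, for which \eqref{Q} is an equality.

\begin{lemma}\label{Lstab}
Let $0<p\le2$. If $\max\{|f(0)|,|f'(0)|\}=1$ and $\min\{|f(0)|,|f'(0)|\}=\e$, then
$$
\|f\|_{H^p}^p\le1+Cp\,\big(\e^2+\I_{p,2}(f)\big),
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Here $k=2$. Write $\I=\I_{p,2}(f)$ and $R=f-P_0$. We shall choose absolute constants $t_0$, $r$ and $c_1$, in this order. The number $t_0\in(0,\frac1{10})$ will be small. Then $r\in(\frac9{10},1)$ is taken so that $\Delta(a,r_0)\subset D(0,r)$ whenever $\de(a)\ge t_0$, and $c_1$ is small in terms of $r$. If $\e^2+\I\ge c_1$, the assertion follows from Theorem~\ref{T2}(i), because $J(0)^p\le2^p\le1+2p$. Assume therefore that $\e^2+\I<c_1$. By the same theorem, $\|f\|^p_{H^p}\lesssim1$.

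Let $X=\|f''\|_{L^2(D(0,r))}$. Lemma~\ref{Ltaylor} gives $|R|\le4X$ on $D(0,r)$, and so $X^2(2+4X)^{-2}\le(1-r)^{-3}\I$. For small $c_1$ this implies $X\le C_r\sqrt\I$. By Schwarz's lemma,
$$
|R(z)|\le C_r\sqrt\I\,|z|^2,\quad|z|\le r.
$$
If $|f(0)|=1$, put $\psi=1$. If $|f'(0)|=1$, then by Rouch\'e's theorem $f$ has a zero $z_0$ with $|z_0|\le2\e$, and we put $\psi=-\vp_{z_0}$. Let $g=f/\psi$, so that $\|g\|_{H^p}=\|f\|_{H^p}$. In the second case $|\psi(z)-z|\lesssim\e$ and $g(0)=f'(0)+R(z_0)/z_0$, where the quotient is read as $0$ if $z_0=0$. Using the maximum principle, we obtain in both cases
\begin{equation}\label{center}
\big||g(0)|-1\big|\le C_r\e\sqrt\I,\qquad\sup_{D(0,r)}|g-g(0)|\le C_r(\e+\sqrt\I).
\end{equation}
Mark the quantities formed with $g$ by a star. By \eqref{center}, each $a$ with $\de(a)\ge t_0$ is flat for $g$ and satisfies $h_p^*(a)\le\tau_p^*(a)\le C_r(\e^2+\I)$.

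Now let $\de=\de(a)<t_0$. On $\Omega_a$ we have $\frac12\le|\psi|\le1$, $|\psi'|\lesssim1$ and $|\psi''|\lesssim\e$. Poincar\'e's inequality on the convex set $\Omega_a$, together with the mean value property on $D_a$, gives $\|g'\|_{L^2(\Omega_a)}\lesssim V^*+W^*$. Hence the identity $f''=\psi g''+2\psi'g'+\psi''g$ shows that
$$
W^*\lesssim W+\de(V^*+W^*)+\e\de^2(J^*+W^*),\qquad W\lesssim J^*+W^*.
$$
Clearly $J^*\asymp J$, and so $J^*+W^*\asymp J+W$ if $t_0$ is small. By \eqref{sup}, $(J+W)^p\lesssim\|f\|^p_{H^p}/\de\lesssim1/\de$. Therefore
$$
h_p^*(a)\lesssim h_p(a)+\de^2\tau_p^*(a)+\e^2\de^3,\qquad\tau^*_p(a)\lesssim1/\de,
$$
with constants independent of $t_0$. In particular $h_p^*/\de$ is integrable by \eqref{hi}. Lemma~\ref{Lsum} shows that $\tau_p^*/\de$ is integrable too, and that
$$
\int_\D\tau_p^*\frac{dm}\de\le C_r(\e^2+\I)+Ct_0^2\int_\D\tau_p^*\frac{dm}\de.
$$
We choose $t_0$ so that the last term can be absorbed.

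Next we claim that
$$
p\int_{D_a}|g|^{p-2}|g'|^2\,dm\lesssim\tau_p^*(a)+i_p(a),\quad a\in\D.
$$
If $a$ is flat for $g$, this follows as in Lemma~\ref{Lp}. Otherwise $\de(a)<t_0$, so $|f|\le|g|\le2|f|$ on $2D_a$. Then \eqref{M} and \eqref{flat} give
$$
M_2^*(a)^p-M_1^*(a)^p\lesssim p\,(J(a)^p+i_p(a))\lesssim p\,(\tau_p^*(a)+i_p(a)),
$$
and \eqref{mass} proves the claim. By \eqref{fub} and \eqref{hi} we deduce $p\,\I_{p,1}(g)\lesssim\e^2+\I$. Finally, \eqref{center} gives $|g(0)|^p\le1+Cp(\e^2+\I)$, and $|g|^{p-2}|g'|^2\lesssim\e^2+\I$ on $D_0$. The lemma now follows from \eqref{HSS} applied to $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $p>2$, then $\|1+z\|_{H^p}^p\ge2^{p/2}>2$, so \eqref{Q} fails. If $p=2$, then \eqref{Q} follows from Parseval's identity. Let $p<2$. If $f(0)=f'(0)=0$, we use Theorem~\ref{T2}(i). Otherwise we normalize $f$ as in Lemma~\ref{Lstab}, and let $C$ be the constant in that lemma. If $p\le1/C$, then $Cp\e^2\le\e^p$. Thus \eqref{Q} holds for all small $p$ with $C(p)\lesssim p$.

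Now fix any $p<2$. There is $\e_p\in(0,1)$ such that $Cp\e^2\le\e^p$ for $\e\le\e_p$, so we may assume that $\e_p\le\e\le1$. For such $\e$,
$$
\|P_0\|_{H^p}^p\le(1+\e^2)^{p/2}\le1+\e^p-\gamma_p
$$
with some $\gamma_p>0$. If $\I_{p,2}(f)\le1$, then $\|f\|_{H^p}\le C_p$, and \eqref{split1} and Theorem~\ref{TA} give $\|f-P_0\|^2_{H^p}\le C_p\I_{p,2}(f)$. Hence there is $c_p>0$ such that $\|f\|_{H^p}^p\le1+\e^p$ whenever $\I_{p,2}(f)\le c_p$. If $\I_{p,2}(f)>c_p$, Lemma~\ref{Lstab} gives $\|f\|_{H^p}^p\le1+Cp(1+c_p^{-1})\I_{p,2}(f)$. This proves (i).

The bound $C(p)\gtrsim p$ is proved in Section~\ref{Ssharp}.
\end{proof}

\section{Two-sided estimates}

This section contains the remaining parts of Theorem~\ref{T2}. The constants may now depend on $p$.

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
The dilations $f_\rho(z)=f(\rho z)$, $0<\rho<1$, satisfy $\I_{p,k}(f_\rho)\le\I_{p,k}(f)$, so we may assume that $f\in H^p$. Take $q=p$ in Section~\ref{S2}. Since $p>2$, \eqref{osc} gives $\int_{D_a}|f|^{p-2}|f'|^2\,dm\lesssim\tau_p(a)$ and $M_1(0)^p\lesssim J(0)^p+h_p(0)$. By \eqref{green2}, \eqref{fub} and Lemma~\ref{Lsum},
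\begin{equation}\label{big}
\|f\|_{H^p}^p\lesssim J(0)^p+h_p(0)+\int_\D h_p\frac{dm}\de.
\end{equation}
Put
$$
\Theta_r(a)=\de(a)^{2k}\sup_{\Delta(a,r)}|f|^{p-2}\sup_{\Delta(a,r)}|f^{(k)}|^2.
$$
Then $h_p\lesssim\Theta_{r_0}$ by \eqref{sup}. We may assume that $f^{(k)}\not\equiv0$. Fix $r_0<r_1<r_2<1$ and let $\alpha=\frac{r_1-r_0}{r_1+r_0}$. If $F\in\HH(\D)$ and $|F|\le1$ on $\Delta(a,r_2)$, then the lower bound for the Poisson kernel gives
$$
\sup_{\Delta(a,r_0)}\log|F|\le\frac\alpha{2\pi}\int_0^{2\pi}\log|F(\vp_a(\rho e^{i\theta}))|\,d\theta,\quad r_1<\rho<r_2.
$$
Apply this to $f$ and to $f^{(k)}$, each divided by its supremum on $\Delta(a,r_2)$, and add the results with the weights $p-2$ and $2$. After averaging in $\rho$, Jensen's inequality yields
$$
\Theta_{r_0}(a)\lesssim\Theta_{r_2}(a)^{1-\alpha}\bigg(\de(a)^{2k-2}\int_{\Delta(a,r_2)}|f|^{p-2}|f^{(k)}|^2\,dm\bigg)^\alpha.
$$

A pseudohyperbolic disc of fixed radius centered in $\Gamma(\zeta)$ lies in a cone with the same vertex and a larger aperture. Let $N$ and $G_k$ refer to these larger cones. Fubini's theorem, the subharmonicity of $|f^{(k)}|^2$ and \eqref{split2} give
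$$
\int_\D\Theta_{r_2}\frac{dm}\de\asymp\int_\T\int_{\Gamma(\zeta)}\Theta_{r_2}\frac{dm}{\de^2}\,|d\zeta|\lesssim\int_\T N(f)^{p-2}G_k(f)^2\,|d\zeta|\lesssim\|f\|^p_{H^p}.
$$
Also $\Theta_{r_2}(0)\lesssim\|f\|_{H^p}^p$. By \eqref{big}, H\"older's inequality and \eqref{fub},
$$
\|f\|_{H^p}^p\lesssim J(0)^p+\|f\|_{H^p}^{p(1-\alpha)}\I_{p,k}(f)^\alpha,
$$
and Young's inequality allows us to absorb the norm on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(iii)]
If $p\le2-\frac2k$, then $\I_{p,k}(z^k)=\infty$. The case $p\ge2$ is \eqref{split2}. Let $2-\frac2k<p<2$. It suffices to show that
\begin{equation}\label{rev}
\int_{D(0,1/8)}|F|^{p-2}|F^{(k)}|^2\,dm\lesssim\int_\D|F|^{p-2}|F'|^2\,dm
\end{equation}
for all $F$ analytic near $\overline\D$. Indeed, taking $F(w)=f(a+\de(a)w/2)$ and using \eqref{fub} and \eqref{HSS}, we then get $\I_{p,k}(f)\lesssim\I_{p,1}(f)\lesssim\|f\|^p_{H^p}$.

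We first bound the left side of \eqref{rev} by a constant when $|F|\le1$ on $D(0,\frac12)$. Let $n$ be the number of zeros of $F$ in $D(0,\frac14)$. For $|z|<\frac18$, let $d(z)$ be the smaller of $\frac18$ and the distance from $z$ to these zeros. The function $-\log|F|$ is non-negative and harmonic in $D(z,d(z))$, so $|(\log F)^{(j)}(z)|\lesssim d(z)^{-j}\log(1/|F(z)|)$ for $1\le j\le k$. Together with Cauchy's estimate, this gives
$$
|F^{(k)}|\lesssim\min\Big\{1,\ |F|\Big(1+\log\frac1{|F|}\Big)^kd^{-k}\Big\}\quad\text{on }D(0,\tfrac18).
$$
Choose $s$ with $2-p<s<\frac2k$, and put $\gamma=(p-2+s)/2>0$. Since $|F^{(k)}|^2\lesssim|F^{(k)}|^s$, the integrand is $\lesssim|F|^\gamma d^{-ks}$. Division by the Blaschke factors of $D(0,\frac12)$ shows that $|F|\le(4/5)^n$ on $D(0,\frac14)$. As $ks<2$, the integral is $\lesssim(4/5)^{\gamma n}(1+n)\lesssim1$.

Now normalize $\|F\|_{H^p}=1$, and let $\e=\|F-F(0)\|_{H^p}$. By \eqref{split1} and Theorem~\ref{TA}, the right side of \eqref{rev} is $\gtrsim\e^2$. If $\e$ is small, then $|F|\asymp1$ and $|F^{(k)}|\lesssim\e$ on $D(0,\frac18)$, and \eqref{rev} follows. Otherwise it follows from the previous paragraph.
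\end{proof}

\section{Applications and further comments}

\subsection{Solutions in the Smirnov class and in Hardy spaces}

We apply Section~\ref{S2} with $p=0$ to a solution $f$ of \eqref{DE}. Put
$$
\e_j(a)=\de(a)^{k-j}\sup_{\Omega_a}|A_j|,\qquad\sigma(a)=\sum_{j=0}^{k-1}\min\Big\{\e_j(a)^2,\,\e_j(a)^{\frac1{k-j}}\Big\},
$$
and $u_\lambda=\log(1+\lambda^2|f|^2)$ for $\lambda>0$.

\begin{lemma}\label{Lode}
With constants depending only on $k$, we have for all $a\in\D$ and $\lambda>0$:
\begin{itemize}
\item[\rm(i)] $h_0(a)\lesssim\sigma(a)\lesssim\nu(\Delta(a,r_0))/\de(a)$;
\item[\rm(ii)] $M_2(a)\le e^{C(1+\sigma(a))}J(a)$;
\item[\rm(iii)] $\int_{D_a}\nabla^2u_\lambda\,dm\lesssim\tau_0(a)+\sigma(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda=1+\sum_j\e_j(a)^{1/(k-j)}\le k+1+\sigma(a)$. By \eqref{DE}, the vector $Y=\big((\de(a)/\Lambda)^jf^{(j)}\big)_{j=0}^{k-1}$ satisfies $|Y'|\lesssim\Lambda|Y|/\de(a)$ on $\Omega_a$. Gronwall's lemma on segments from $a$ gives $|Y|\le e^{C\Lambda}J(a)$ on $\Omega_a$, and (ii) follows.

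If $\sigma(a)\le1$, then $\sigma(a)=\sum_j\e_j(a)^2$. The bound for $Y$ and \eqref{DE} then give $W(a)^2\lesssim\sigma(a)J(a)^2$, so $h_0(a)\lesssim\sigma(a)$. If $\sigma(a)>1$, this is trivial because $h_0\le1$. Next, $\Phi(t)=\min\{t^{2k},t^{k/(k-j)}\}$ is doubling and $\Phi(t)/t$ is non-decreasing, so $\Phi$ is comparable to an increasing convex function. Apply the sub-mean value property of $|A_j|^{1/k}$ on $D(z,\de(z)/2)$, $z\in\Omega_a$, and then Jensen's inequality. This gives the second estimate in (i).

If $a$ is flat, (iii) follows from \eqref{osc}, \eqref{flat} and
$$
\nabla^2u_\lambda=\frac{4\lambda^2|f'|^2}{(1+\lambda^2|f|^2)^2}\le\Big|\frac{f'}f\Big|^2.
$$
Otherwise $\tau_0(a)\asymp1$. By \eqref{mass}, (ii) and $J(a)\lesssim M_1(a)$, the integral is then $\lesssim\log(M_2(a)/M_1(a))\lesssim1+\sigma(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i) and (ii)]
Lemmas~\ref{Lsum} and~\ref{Lode}(i), together with \eqref{fub}, give
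\begin{equation}\label{total}
\int_\D(\tau_0+\sigma)\frac{dm}\de\lesssim1+\nu(\D),\qquad\Big\|(\tau_0+\sigma)\frac{dm}\de\Big\|_\CC\lesssim1+\|\nu\|_\CC.
\end{equation}

(i) By \eqref{green} and \eqref{fub},
$$
\sup_{0<r<1}\frac1{2\pi}\int_0^{2\pi}u_\lambda(re^{i\theta})\,d\theta\le\log(1+\lambda^2M_1(0)^2)+C\int_\D\bigg(\int_{D_a}\nabla^2u_\lambda\,dm\bigg)\frac{dm(a)}{\de(a)}.
$$
For $\lambda=1$, Lemma~\ref{Lode} and \eqref{total} yield the asserted bound. They also provide an integrable majorant independent of $\lambda$, so the right side tends to zero as $\lambda\to0^+$. Since $2\log^+|f|\le u_\lambda+2\log\frac1\lambda$ for $\lambda\le1$, the functions $\log^+|f(re^{i\theta})|$, $0<r<1$, are uniformly integrable. Thus $f$ is in the Smirnov class.

(ii) Since $\nu\le\mu$, Lemma~\ref{Lode}(iii), \eqref{total} and \eqref{fub} show that $\|\de\,\nabla^2u_\lambda\,dm\|_\CC\lesssim K$ for all $\lambda$. As $\lambda\to\infty$, the functions $u_\lambda-2\log\lambda$ converge to $2\log|f|$ locally in $L^1$. Hence the zero sequence $Z$ of $f$ satisfies $\|\mu_Z\|_\CC\lesssim K$, and we may write $f=Be^g$.

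Fix $b\in\D$. Let $b'$ be a point of $\overline{\Delta(b,1/4)}$ where $|f|$ is largest, and take $\lambda=1/|f(b')|$. By \eqref{green} applied to $u_\lambda\circ\vp_b$, the least harmonic majorant $U$ of $u_\lambda/2$ exists and
$$
U(b)\lesssim1+\int_\D(1-|\vp_b|^2)\nabla^2u_\lambda\,dm\lesssim K.
$$
The function $v=\operatorname{Re}g+\log\lambda$ is the least harmonic majorant of $\log|\lambda f|$. Hence $v\le U$ and $v(b')\ge0$. By Harnack's inequality, the non-negative harmonic functions $U$ and $U-v$ are both $\lesssim K$ at $b'$ and at $b$. Consequently, the $L^1$-means of $v\circ\vp_b$ are $\lesssim K$, and Kolmogorov's theorem on conjugate functions gives $\|g\circ\vp_b-g(b)\|_{H^{1/2}}\lesssim K$. By Baernstein's theorem \cite{Ba}, the supremum of the left side over $b\in\D$ is comparable to $\|g\|_\BMOA$. Finally, the John--Nirenberg inequality \cite[Chapter~VI]{Ga} shows that $e^g\in H^p$ whenever $p\|g\|_\BMOA$ is below an absolute constant.
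\end{proof}

\subsection{Sharpness}\label{Ssharp}

To prescribe the zeros of a solution, we correct a Tsuji product by an exponential factor. This method goes back to \v Seda in the plane; see \cite{Gr0} for the disc. Here we need uniform bounds for it.

\begin{lemma}\label{Lex}
There are $r=r(k)\in(\frac12,1)$ and $C_1=C_1(k)$ with the following property. Let $Z=\{z_n\}$ be a Blaschke sequence with $|z_n|\ge\frac12$ and $|\vp_{z_n}(z_l)|\ge r$ for $n\ne l$. Put $d_n=1-|z_n|^2$ and $w_n(z)=d_n/(1-\overline z_nz)$. Then there are polynomials $Q_n(w)=\sum_{j=2}^kc_{n,j}w^j$ with $|c_{n,j}|\le C_1$ such that
$$
f=\prod_nF_n,\qquad F_n=(1-w_n)\exp\big(w_n+Q_n(w_n)\big),
$$
solves an equation $f^{(k)}+A_0f=0$ with $A_0\in\HH(\D)$ and $\|\mu\|_\CC\lesssim1+\|\mu_Z\|_\CC$.
\end{lemma}

\begin{proof}
Note that $1-w_n=\overline z_n\vp_{z_n}$ and $|w_n|\le2$. For bounded coefficients the product converges, and its zero sequence is $Z$. Let $\kappa_n(z)=\de(z)d_n^2/|1-\overline z_nz|^3$ and $\kappa=\sum_n\kappa_n$. The discs $\Delta_n=\Delta(z_n,\frac15)$ have disjoint closures, and
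$$
\kappa_n(z)\lesssim\int_{\Delta_n}\frac{1-|z|^2}{|1-\overline zw|^3}\,dm(w)=\int_{\vp_z(\Delta_n)}\frac{dm(\xi)}{|1-\overline z\xi|}.
$$
Hence $\kappa\lesssim1$, and $\sup_l\sum_{n\ne l}\kappa_n(z_l)$ is as small as we wish if $r$ is close to $1$. Differentiation and Cauchy's estimates give, outside $\Delta_n$ and for $1\le i\le k$,
\begin{equation}\label{der}
\de^i\big|(\log(1-w_n)+w_n)^{(i)}\big|+\sum_{j=2}^k\de^i\big|(w_n^j)^{(i)}\big|\lesssim\kappa_n.
\end{equation}

We require that, for each $l$, the derivatives of orders $i=1,\dots,k-1$ of $\log\frac{f(z)}{z-z_l}$ vanish at $z_l$. After multiplication by $d_l^i$, this is a linear system for $(c_{n,j})$. Its right side is bounded, by \eqref{der} and the identity $(1-w_l)/(z-z_l)=-\overline z_l/(1-\overline z_lz)$. Its $l$th diagonal block is
$$
\big(\overline z_l^{\,i}\,j(j+1)\cdots(j+i-1)\big)_{1\le i\le k-1,\ 2\le j\le k}.
$$
These blocks have uniformly bounded inverses, because a polynomial of degree at most $k-1$ which vanishes at $0,2,3,\dots,k$ is zero. By \eqref{der}, the off-diagonal part has small norm on $\ell^\infty$ if $r$ is close to $1$. A Neumann series therefore gives a solution with $|c_{n,j}|\le C_1$.

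Now $f(z)=f'(z_l)(z-z_l)+O((z-z_l)^{k+1})$, so $f^{(k)}(z_l)=0$ and $A_0=-f^{(k)}/f$ is analytic. By \eqref{der}, $\de^k|A_0|\lesssim\kappa$ outside the discs $\Delta_n$. The maximum principle extends this to $\D$, since $\de$ and $\kappa$ are essentially constant on each $\Delta_n$. Thus
$$
d\mu(z)\lesssim\frac{\kappa(z)}{\de(z)}\,dm(z)=\sum_n\frac{d_n^2}{|1-\overline z_nz|^3}\,dm(z).
$$
Let $I$ be an arc, and let $2I$ be the concentric arc of length $\min\{2|I|,1\}$. The $n$th term has total mass $\lesssim d_n$, so the points $z_n\in S(2I)$ contribute $\lesssim\|\mu_Z\|_\CC|I|$ to $\mu(S(I))$. Let $a\in S(I)$ satisfy $\de(a)=|I|$. The other points satisfy $|1-\overline z_nz|\gtrsim|1-\overline z_na|$ for $z\in S(I)$, and so they contribute $\lesssim\kappa(a)|I|\lesssim|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(iii)]
Fix an integer $L=L(k)$ so large that the points
$$
(1-L^{-s-1})\exp(2\pi ilL^{-s}),\quad s\ge1,\quad0\le l<L^s,
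$$
are separated as in Lemma~\ref{Lex}. We call $s$ the generation of such a point. Let $M$ be a large integer. We shall choose successively $N_1,s_1,N_2,s_2,\dots$, where the $N_i$ are powers of $2$, $2N_i\le L^{s_i}$ and $L^{s_i+M+1}\le N_{i+1}$. Put
$$
E_i=\{\zeta\in\T:\operatorname{Im}\zeta^{N_l}>0\text{ for }1\le l\le i\},
$$
so that $|E_i|=2^{-i}$. Let $Z_i$ consist of the points of generations $s_i<s\le s_i+M$ whose radial projections lie in $E_i$, and let $Z=\bigcup_iZ_i$.

Given an arc $I$, let $i$ be the first index for which $Z_i$ meets $S(I)$. Each generation contributes $\lesssim|I|$ to $\mu_Z(S(I))$, so $Z_i$ contributes $\lesssim M|I|$. Moreover $|I|\ge1/N_{i+1}$. For $l>i$, the set $E_l\cap I$ is therefore covered by arcs of length $1/(2N_l)$ with total length at most $3\cdot2^{i-l}|I|$. Hence $Z_l$ contributes $\lesssim2^{i-l}M|I|$. Thus $\|\mu_Z\|_\CC\lesssim M$, and Lemma~\ref{Lex} gives an equation with $\|\mu\|_\CC\lesssim M$ and a solution $f=\prod_nF_n$.

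In the rest of the proof, integrals over subsets of $\T$ refer to the normalized length. The functions $\ell_n=\log|F_n|$ are continuous on $\T$. Since $|1-w_n|=|z_n|$ there,
$$
|\ell_n|\lesssim|w_n|^2,\qquad\int_\T|w_n|^2=d_n,\qquad\int_\T\ell_n=\frac{d_n}2+O(d_n^2).
$$
The Poisson integral of $\ell_n$ is $\log|F_n/\vp_{z_n}|$, and hence $\log|f|=\sum_n\ell_n$ in $L^1(\T)$. Let $\psi_i=\sum_{z_n\in Z_i}\ell_n$. The following two choices can be made uniformly over all coefficients with $|c_{n,j}|\le C_1$.

First, fix $E_i$ and let $s_i\to\infty$. Then $\sum_{Z_i}d_n\to2M|E_i|/L$, while $\sum_{Z_i}d_n^2$ and $\sum_{Z_i}\int_{\T\setminus E_i}|w_n|^2$ tend to zero. For the last sum, the points at distance more than $\rho$ from $\T\setminus E_i$ contribute at most $\rho^{-2}\sum_{Z_i}d_n^2$, and the others contribute $O(MN_i\rho)$ in the limit. We may thus choose $s_i$ so that
$$
\int_E\psi_i\ge cM|E_i|\quad\text{for all measurable }E\supset E_i,\qquad c=\frac1{2L}.
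$$
Second, the possible functions $\psi_i$ with $i<l$ form a bounded subset of a finite-dimensional space. Since $\operatorname{sign}\operatorname{Im}\zeta^N\to0$ weakly, we may choose $N_l$ so that their means over $E_l$ and over $E_{l-1}$ differ by at most $2^{-l}$.

It follows that the mean of $\psi_i$ over $E_l$ is at least $cM-1$ for $i\le l$, and is non-negative for $i>l$. By Jensen's inequality,
$$
\int_\T|f|^p\ge2^{-l}e^{pl(cM-1)},\quad l\ge1.
$$
Hence $f\notin H^p$ if $p(cM-1)>\log2$. It remains to take $M$ comparable to $K$, and small enough that $\|\mu\|_\CC\le K$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}(ii)]
Let $p$ be small. Theorem~\ref{T3}(iii) with $k=2$ gives a solution $f\notin H^p$ of an equation with $\|\mu\|_\CC\lesssim1/p$. The function $|A_0(\rho z)|^2$ is bounded by a Poisson average of rotations of $|A_0(z)|^2$. Hence $|A_0(\rho z)|^2\de(z)^3\,dm(z)$ has Carleson norm at most $\|\mu\|_\CC$. The constant in Carleson's embedding theorem does not depend on $p$, and so \eqref{Q} gives
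$$
\|f_\rho\|_{H^p}^p\le C\,\frac{C(p)}p\,\|f_\rho\|_{H^p}^p+|f(0)|^p+|f'(0)|^p,\quad0<\rho<1,
$$
with an absolute constant $C$. Since $\|f_\rho\|_{H^p}\to\infty$ as $\rho\to1^-$, we conclude that $C(p)\ge p/C$.
\end{proof}

The last argument works for every $k\ge2$. It shows that the factor $p$ in front of $\I_{p,k}(f)$ in Theorem~\ref{T2}(i) cannot be replaced by $o(p)$, whatever constant is allowed in front of the initial values.

\end{document}
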